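\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ca}{\mathrm{Ca}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}{\bar\jmath}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\qedsymbol}{Q.E.D.}

\begin{document}

\title[SMALL ENERGY AND THE CALABI FLOW]{A SHORT PROOF OF THE SMALL ENERGY THEOREMS FOR THE CALABI FLOW}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We give a short proof of the theorems of Tosatti and Weinkove on the Calabi flow with small initial energy, for $c_1(M)=0$ and $c_1(M)<0$. H\"older's inequality and local inversion of the Monge-Amp\`ere operator place the initial metric near the K\"ahler-Einstein metric. The implicit function theorem then produces the whole flow together with its limit.

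\bigskip

\section{Introduction}

Let $M$ be a compact connected K\"ahler manifold of complex dimension $n$. If $c_1(M)=0$, each K\"ahler class contains a unique Ricci-flat metric \cite{yau}, and if $c_1(M)<0$, there is a unique K\"ahler metric with $\Ric(\omega)=-\omega$ \cite{aubin}, \cite{yau}. In other classes one looks for K\"ahler metrics of constant scalar curvature (cscK), and Calabi \cite{calabi} proposed a flow for finding them. Write $dd^c=\frac{\sqrt{-1}}{2}\de\overline{\de}$, $\Ric(\omega)=-dd^c\log\det g$ and $R(\omega)=\tr_\omega\Ric(\omega)$. The Calabi flow of the metrics $\omega_\varphi=\omega+dd^c\varphi$ and their Calabi energy are
$$\frac{\de\varphi}{\de t}=R(\omega_\varphi)-\mu,\qquad
\Ca(\omega_\varphi)=\int_M(R(\omega_\varphi)-\mu)^2\omega_\varphi^n,$$
where $\mu$, the average scalar curvature, depends only on the class.\\

On Riemann surfaces the flow always converges \cite{chrusciel}. In any dimension, Chen and He \cite{che} proved short time existence from $C^{3+\alpha}$ potentials, and convergence when the initial potential is $C^{3+\alpha}$ close to that of a cscK metric (see also \cite{he}, \cite{hz}). Recent preprints announce long time existence on complex surfaces \cite{surfaces} and a finite time singularity on $\mathbb{CP}^{10}$ \cite{sing}. Our subject is the following pair of theorems of Tosatti and Weinkove \cite{tw}, in which closeness to a cscK metric is not assumed.

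\begin{thm}\label{main1}
Suppose that $c_1(M)=0$. Given a K\"ahler metric $\omega$ and constants $K_1,K_2$, there is $\ve=\ve(\omega,K_1,K_2)>0$ with the following property. Let $\omega_0\in[\omega]$ be a K\"ahler metric with
\begin{enumerate}
\item[(i)] $-K_1\omega\le\Ric(\omega_0)\le K_2\omega$,
\item[(ii)] $\Ca(\omega_0)<\ve$.
\end{enumerate}
Then the Calabi flow from $\omega_0$ is defined for all $t\ge0$ and tends in $C^\infty$ to the Ricci-flat K\"ahler metric in $[\omega]$.
\end{thm}

In the negative case the class is allowed to vary. Let $\|\cdot\|_N$ be any norm on $H^{1,1}_\R(M)$.

\begin{thm}\label{main2}
Suppose that $c_1(M)<0$. Given a K\"ahler metric $\omega\in-\pi c_1(M)$ with $\Ric(\omega)<0$ and constants $K_1,K_2$, there are $\ve,\delta>0$, determined by $\omega,K_1,K_2$ and $\|\cdot\|_N$, with the following property. Let $\omega_0$ be a K\"ahler metric with
\begin{enumerate}
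\item[(i)] $\|[\omega_0]-[\omega]\|_N<\delta$,
\item[(ii)] $R(\omega_0)\ge-K_1$,
\item[(iii)] $\Ric(\omega_0)\le K_2\omega$,
\item[(iv)] $\Ca(\omega_0)<\ve$.
\end{enumerate}
Then the Calabi flow from $\omega_0$ is defined for all $t\ge0$ and tends in $C^\infty$ to a cscK metric in $[\omega_0]$.
\end{thm}

The proof in \cite{tw} begins with $C^{3+\alpha}$ compactness lemmas, which come from Yau's zero and second order estimates and the Evans-Krylov theorem. A continuity argument in time combines these with the short time existence and smoothing theorems of Chen-He and the monotonicity of the energy. Convergence then needs two more results: that subsequential limits are extremal \cite{che}, and that extremal metrics are unique \cite{calabi57}, \cite{chen}. For Theorem \ref{main1} one can instead follow the compactness lemma by the stability theorem of \cite{che}, or by the small energy theorem of Li and Zheng \cite{lz}. Both of those rest on the short time theory and on eigenvalue estimates along the flow.\\

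The proof below takes none of these steps, and quotes no result on the Calabi flow. Its main observation is that the hypotheses make the Ricci potential of $\omega_0$ \emph{small} in $W^{2,p}$, and that to see this one needs only the cohomological bound on $\int_M\tr_\omega\omega_0\,\omega^n$. The problem is then a local one at the K\"ahler-Einstein metric, where the linearized operators are polynomials in the Laplacian. We do use the existence of that metric, which for Theorem \ref{main1} is already part of the statement. Beyond this we need only classical linear theory and, for Theorem \ref{main2} alone, the pointwise Aubin-Yau inequality.

The individual devices are familiar. The bounds on the volume ratio by Green's formula are from \cite{tw}, and the use of this ratio in the maximum principle adapts an argument credited there to Ruan \cite{ruan}. Local inversion of the Monge-Amp\`ere operator is the openness step of the continuity method, and the accompanying uniqueness argument is Calabi's \cite{calabi57}. The construction of the flow is a version of the principle of linearized stability (see \cite[Chapter 9]{lunardi}). We set it up so that the limit is part of the unknown, and so the existence of cscK metrics in nearby classes \cite{lesim} need not be proved first.\\

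Section 2 shows that $\omega_0$ is close to the K\"ahler-Einstein metric, and Section 3 constructs the flow. The two theorems are treated together. Constants $C$ depend only on $\omega,K_1,K_2$ and $\|\cdot\|_N$.

\section{The initial metric}

Put $\kappa=0$ for Theorem \ref{main1} and $\kappa=1$ for Theorem \ref{main2}. The K\"ahler-Einstein metric in $[\omega]$ is uniformly equivalent to $\omega$. After enlarging $K_1$ and $K_2$, we may therefore assume that they are positive and that
$$\Ric(\omega)=-\kappa\,\omega.$$
Norms, covariant derivatives and $\Delta=\tr_\omega dd^c$ refer to $\omega$ unless marked otherwise, and $\Delta_0=\tr_{\omega_0}dd^c$. We write $\underline{u}$ for the average of $u$ with respect to $\omega^n$, and $\Pi u=u-\underline{u}$. Fix $p>2n+4$, say $p=2n+5$, and let $W^{k,p}_0$ be the space of functions in $W^{k,p}(M)$ of average zero.

Let $\cH$ be the finite dimensional space of real harmonic $(1,1)$-forms, with the supremum norm, and set $\omega_{\eta,u}=\omega+\eta+dd^cu$ for $\eta\in\cH$. By Hodge theory,
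$$\omega_0=\omega_{\eta,\varphi}\quad\text{with}\quad \underline{\varphi}=0,\quad \|\eta\|\le C\delta.$$
For Theorem \ref{main1} we have $\eta=0$ and we put $\delta=0$. We always take $\ve,\delta\le1$. Define
$$F=\log\frac{\omega_0^n}{\omega^n},\qquad h=F-\kappa\varphi,$$
so that
\begin{equation}\label{ric}
dd^cF=-\kappa\omega-\Ric(\omega_0),\qquad dd^ch=\kappa\eta-\kappa\omega_0-\Ric(\omega_0).
\end{equation}
The curvature hypotheses enter only through the first lemma.

\begin{lem}\label{bounds}
Under the hypotheses of either theorem,
$$F\ge-C,\qquad|\Delta h|\le C,\qquad|\tr_{\omega_0}\eta|\le C\delta.$$
\end{lem}

\begin{proof}
Normalize the Green's function of $\omega$ so that $G\ge0$. Its integral is bounded, and
\begin{equation}\label{green}
F(x)=\underline{F}-\int_MG(x,\cdot)\,\Delta F\,\omega^n.
\end{equation}
For Theorem \ref{main1} we have $h=F$, and $|\Delta F|\le C$ by \eqref{ric}. So \eqref{green} bounds the oscillation of $F$. Since $\omega_0$ and $\omega$ have equal volume, $F$ vanishes somewhere, and this case is finished.

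For Theorem \ref{main2}, \eqref{ric} gives
$$\Delta F\ge-C,\qquad \Delta_0F\le K_1-\tr_{\omega_0}\omega.$$
Jensen's inequality gives $\underline{F}\le\log([\omega_0]^n/[\omega]^n)\le C$, so $F\le C$ by \eqref{green}. The Aubin-Yau inequality (\cite{aubin}, \cite{yau}; see \cite[Chapter 3]{sz}) is a local computation, valid for any two K\"ahler metrics. It reads
$$\Delta_0\log\tr_\omega\omega_0\ge-B\,\tr_{\omega_0}\omega-\frac{\tr_\omega\Ric(\omega_0)}{\tr_\omega\omega_0},$$
where $B\ge0$ depends only on the curvature of $\omega$. As $1/\tr_\omega\omega_0\le\tr_{\omega_0}\omega$, the right side is at least $-(B+nK_2)\tr_{\omega_0}\omega$. With $A=B+nK_2+1$, the function $Q=\log\tr_\omega\omega_0-AF$ therefore satisfies
$$\Delta_0Q\ge\tr_{\omega_0}\omega-AK_1.$$
At a maximum point of $Q$, the eigenvalues of $\omega_0$ with respect to $\omega$ are thus at least $1/(AK_1)$. Their product is $e^F\le C$, so they are also bounded above there. Hence $Q\le C$, and on all of $M$
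$$ne^{F/n}\le\tr_\omega\omega_0\le Ce^{AF}\le C.$$
Since $A>1/n$, this gives $F\ge-C$, and then $C^{-1}\omega\le\omega_0\le C\omega$. In particular $|\tr_{\omega_0}\eta|\le C\delta$. Finally, the nonnegative form $K_2\omega-\Ric(\omega_0)$ has $\omega_0$-trace at most $C$, so it is bounded, and \eqref{ric} gives $|\Delta h|\le C$.
\end{proof}

We now bring in the energy.

\begin{lem}\label{close}
If $\ve$ and $\delta$ are small enough, depending only on $\omega,K_1,K_2$ and $\|\cdot\|_N$, then
$$\|\varphi\|_{W^{4,p}}\le C(\ve+\delta^2)^{1/(3p)}.$$
\end{lem}

\begin{proof}
By \eqref{ric}, $\Delta_0h$ differs by a constant from $\kappa\,\tr_{\omega_0}\eta-(R(\omega_0)-\mu)$. Having $\omega_0^n$-average zero, it has the smaller $L^2(\omega_0^n)$ norm of the two. Integrating by parts, as in Calabi's identity \cite{calabi}, we get
\begin{equation}\label{L2}
\int_M|dd^ch|^2_{\omega_0}\,\omega_0^n=\int_M(\Delta_0h)^2\,\omega_0^n\le C(\ve+\delta^2).
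\end{equation}
At a point where $\omega$ is the identity and $\omega_0$ is diagonal with entries $\lambda_i$,
$$|\Delta h|\le\sum_i\lambda_i\,\frac{|h_{i\bar\imath}|}{\lambda_i}\le(\tr_\omega\omega_0)\,|dd^ch|_{\omega_0}.$$
So the bound $|\Delta h|\le C$ and H\"older's inequality give
\begin{equation}\label{holder}
\begin{split}
\int_M|\Delta h|^p\omega^n&\le C\int_M|\Delta h|^{2/3}\omega^n\\
&\le C\Big(\int_M|dd^ch|_{\omega_0}^2\,\omega^n\Big)^{1/3}\Big(\int_M\tr_\omega\omega_0\,\omega^n\Big)^{2/3}.
\end{split}
\end{equation}
The last integral equals $n[\omega_0]\cdot[\omega]^{n-1}\le C$. The one before it is controlled by \eqref{L2}, because $\omega^n=e^{-F}\omega_0^n\le C\omega_0^n$. The $L^p$ estimate for $\Delta$ now yields
\begin{equation}\label{small}
\|\Pi h\|_{W^{2,p}}\le C(\ve+\delta^2)^{1/(3p)}.
\end{equation}

Since $W^{2,p}(M)$ is a Banach algebra of continuous functions, the map
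$$(\zeta,u)\longmapsto\Big(\zeta,\ \Pi\log\frac{\omega_{\zeta,u}^n}{\omega^n}-\kappa u\Big)$$
is smooth from a neighborhood of $0$ in $\cH\times W_0^{4,p}$ to $\cH\times W_0^{2,p}$, and it fixes $0$. Its derivative at $0$ is invertible, because $\Delta-\kappa:W^{4,p}_0\to W^{2,p}_0$ is. By \eqref{small} and the inverse function theorem, for small $\ve$ and $\delta$ there is $\psi\in W_0^{4,p}\subset C^3$ with $\omega_{\eta,\psi}>0$ and
$$\Pi\log\frac{\omega_{\eta,\psi}^n}{\omega^n}-\kappa\psi=\Pi h,\qquad
\|\psi\|_{W^{4,p}}\le C\big(\|\eta\|+\|\Pi h\|_{W^{2,p}}\big).$$

It remains to see that $\psi=\varphi$. By the definition of $h$, the function $\varphi$ solves the same equation. Hence $w=\varphi-\psi$ satisfies
$$a^{i\jb}w_{i\jb}=\kappa w+c$$
for some constant $c$, where $a^{i\jb}$ is the integral over $s\in[0,1]$ of the inverse of the metric $\omega_{\eta,\psi+sw}$. The right side is nonpositive at a maximum point of $w$, hence everywhere. By the strong maximum principle $w$ is constant, and so $w=0$.
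\end{proof}

\section{The Calabi flow}

We shall solve the flow equation in a space of functions that converge as $t\to\infty$. The scalar curvature of $\omega'=\omega_{\eta,u}$ is
\begin{equation}\label{scal}
\begin{split}
R(\omega')&=-\kappa\,\tr_{\omega'}\omega-\tr_{\omega'}dd^c\log\frac{\omega'^n}{\omega^n}\\
&=-g'^{i\jb}g'^{k\bar l}\,\nabla_i\nabla_{\jb}\nabla_k\nabla_{\bar l}\,u+b(x,\eta,\nabla^2u,\nabla^3u),
\end{split}
\end{equation}
where $b$ is smooth in its arguments as long as $\omega'>0$. By the first line, the derivative in $u$ at $(\eta,u)=(0,0)$ is $-L$, where
$$L=\Delta^2-\kappa\Delta.$$
On functions of average zero, $L$ is self-adjoint with positive least eigenvalue.\\

For a compact interval $I$, let $W(I)$ be the Banach space of functions $u$ on $M\times I$ with $u,\nabla u,\dots,\nabla^4u$ and $\de_tu$ in $L^p$. Let $C^{s,s/4}$ denote the parabolic H\"older spaces. We use three classical linear facts: the Sobolev embedding \cite{bin}, and the $L^p$ and Schauder theorems (\cite{solonnikov}; see also \cite{amann} for manifolds). In them $P$ is a linear fourth order operator on $M$, with coefficients H\"older continuous in $(x,t)$ and principal symbol at least $\theta|\xi|^4$ for some $\theta>0$.

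\begin{enumerate}
\item[(a)] Since $p>2n+4$, there is $\alpha\in(0,1)$ such that $\nabla^j:W(I)\to C^{\alpha,\alpha/4}$ is bounded for $0\le j\le3$.
\item[(b)] For $T<\infty$, the operator $\de_t+P$ is an isomorphism from $\{v\in W([0,T]):v(0)=0\}$ onto $L^p(M\times[0,T])$.
\item[(c)] Let $u\in W([0,2])$ solve $(\de_t+P)u=f$ with $u(0)$ smooth. If $f$ and the coefficients of $P$ lie in $C^{s,s/4}$, with $s>0$ not an integer, then $u\in C^{s+4,(s+4)/4}$. For $0<\tau<2$, its norm on $M\times[\tau,2]$ is bounded in terms of $s,\tau,\theta,\sup|u|$ and the $C^{s,s/4}$ norms of $f$ and the coefficients.
\end{enumerate}

For a function $f$ on $M\times[0,\infty)$ and an integer $k\ge0$, define $f_k$ on $M\times[0,1]$ by $f_k(x,t)=f(x,t+k)$. Among functions having average zero at almost every time, we single out two spaces:
\begin{itemize}
\item $Y$ consists of those $f$ for which the $f_k$ lie in $L^p(M\times[0,1])$ and converge there to a function $f_\infty$ independent of $t$;
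\item $X$ consists of those $v$ which lie in every $W([0,T])$, vanish at $t=0$, and for which the $v_k$ converge in $W([0,1])$ to a function $v_\infty$ independent of $t$.
\end{itemize}
They are Banach spaces under the norms $\sup_k\|f_k\|_{L^p}$ and $\sup_k\|v_k\|_W$.

\begin{lem}\label{linear}
The operator $\de_t+L:X\to Y$ is an isomorphism.
\end{lem}

\begin{proof}
It is clearly bounded. By (b), for $f\in Y$ there is a unique solution of $(\de_t+L)v=f$, $v(0)=0$, lying in every $W([0,T])$. Integrating over $M$ shows that $v(t)$ has average zero. We claim that, for some fixed $\gamma>0$,
\begin{equation}\label{decay}
\|v_k\|_W\le C\sum_{j=0}^ke^{-\gamma(k-j)}\|f_j\|_{L^p}.
\end{equation}
By linearity and translation in time, it suffices to treat $f$ supported in $0\le t\le1$. The cases $k=0,1$ are then given by (b), which with (a) also gives $\|v(1)\|_{L^2}\le C\|f_0\|_{L^p}$. For $t\ge2$, expand $v(t)=e^{-(t-1)L}v(1)$ in eigenfunctions. With $\gamma$ half the least positive eigenvalue of $L$, we get $\|L^mv(t)\|_{L^2}\le C_me^{-\gamma t}\|v(1)\|_{L^2}$ for every $m$. By ellipticity, the same kind of bound holds for $v(t)$ in $C^4$, and so for $\de_tv=-Lv$ in $C^0$. This proves \eqref{decay}.

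It remains to show that the $v_k$ converge. Put $v_\infty=L^{-1}f_\infty\in W_0^{4,p}$ and $w=v-(1-e^{-t})v_\infty$. Then $w(0)=0$ and
$$(\de_t+L)w=(f-f_\infty)+e^{-t}(f_\infty-v_\infty).$$
The right side is an element of $Y$ with limit zero, so $\|w_k\|_W\to0$ by \eqref{decay}. Thus $v\in X$, and $\|v\|_X\le C\|f\|_Y$ by \eqref{decay} again.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Regard $\eta$ and $\varphi$ for the moment as variables, and define, near the origin of $\cH\times W_0^{4,p}\times X$,
$$\Phi(\eta,\varphi,v)=\de_tv-\Pi R(\omega_{\eta,\varphi+v}).$$
We check that $\Phi$ is a $C^1$ map into $Y$. By (a), on a small ball about $0$ in $\cH\times W([0,1])$ we have $\frac12\omega\le\omega_{\eta,u}\le2\omega$. The expression \eqref{scal} is affine in $\nabla^4u\in L^p$, with coefficients that are smooth functions of $\eta$ and of $\nabla^2u,\nabla^3u\in C^0$. So $(\eta,u)\mapsto\de_tu-\Pi R(\omega_{\eta,u})$ is a smooth map from this ball to $L^p(M\times[0,1])$, with bounded first and second derivatives. It takes functions independent of $t$ to functions independent of $t$. Applying it to each $u=\varphi+v_k$, we see that $\Phi$ takes values in $Y$, with
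\begin{equation}\label{limit}
\Phi(\eta,\varphi,v)_\infty=-\Pi R(\omega_{\eta,\varphi+v_\infty}),
\end{equation}
and that $\Phi$ is $C^1$, the derivative bounds being independent of $k$.

Now $\Phi(0,0,0)=0$, and the derivative in $v$ at the origin is $\de_t+L$. By Lemma \ref{linear} and the implicit function theorem, there is $r>0$, depending only on $\omega$, such that $\Phi(\eta,\varphi,v)=0$ has a solution $v\in X$ whenever $\|\eta\|+\|\varphi\|_{W^{4,p}}<r$. By Lemma \ref{close} we can choose $\ve$ and $\delta$ so that this holds for $\omega_0=\omega_{\eta,\varphi}$. Set
$$\omega_t=\omega_{\eta,\varphi+v(t)},\qquad c(t)=\int_0^t\big(\underline{R(\omega_s)}-\mu\big)\,ds,\qquad u=\varphi+v+c.$$
Then $\de_tu=R(\omega_{\eta,u})-\mu$ and $u(0)=\varphi$, so $\omega_t$ is a Calabi flow from $\omega_0$, defined for all $t\ge0$. By the definition of $X$ and (a), it converges uniformly to the metric $\omega_\infty=\omega_{\eta,\varphi+v_\infty}\in[\omega_0]$. By \eqref{limit}, $\omega_\infty$ has constant scalar curvature.\\

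Only regularity is left. The functions $u-c(k)$ solve the flow equation and are bounded in $W([k,k+2])$, uniformly in $k$. Read the equation, by \eqref{scal}, as a linear equation with right side $b-\mu$. By (a), its coefficients and right side are bounded in $C^{\alpha,\alpha/4}$. They involve at most three derivatives of $u$, so each use of (c) improves their regularity by one order. Working successively on $[0,2],[1,3],\dots$, we find that $u$ is smooth on $M\times[0,\infty)$ and that $v(t)=\Pi u(t)-\varphi$ is bounded in every $C^m(M)$, uniformly in $t$. Hence $\omega_\infty$ is smooth and $\omega_t\to\omega_\infty$ in $C^\infty$. There is no other smooth flow from $\omega_0$, since the difference of two solutions satisfies a linear equation as in (b) with zero data.

This proves Theorem \ref{main2}. For Theorem \ref{main1}, we have $R(\omega_\infty)=\mu=0$. By \eqref{scal}, the function $\log(\omega_\infty^n/\omega^n)$ is then harmonic for $\omega_\infty$, hence constant. So $\omega_\infty$ is the Ricci-flat metric in $[\omega]$.
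\end{proof}

{\bf Remark.} The potentials $u(t)$ converge as well. Indeed, the Aubin-Mabuchi functional $E(u)=\frac1{n+1}\sum_{j=0}^n\int_Mu\,\omega_{\eta,u}^j\wedge\omega_{\eta,0}^{n-j}$ has time derivative $\int_M(R(\omega_t)-\mu)\,\omega_t^n=0$. Since $E(u)=E(\varphi+v)+c\,[\omega_0]^n$, the function $c(t)$ has a limit.\\

{\bf Remark.} In Theorem \ref{main1}, hypothesis (i) can be weakened to a bound on $\int_M|\Ric(\omega_0)|_\omega^q\,\omega^n$ for some $q>2n+4$, with $\ve$ depending also on $q$. Such a bound controls $\Delta F$ in $L^q$, and hence the oscillation of $F$. One then takes $2n+4<p<q$ and replaces the first inequality of \eqref{holder} by interpolation between $L^{2/3}$ and $L^q$. Only the exponent in Lemma \ref{close} changes.

\end{document}
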